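# Sharp quantitative uniqueness for planar elliptic equations with real or complex unbounded drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta u+W\cdot\nabla u=0$ in $\mathbb R^2$. For real $W\in L^p$, $p>2$, Kenig and Wang proved that a bounded normalized solution has size at least $\exp(-CR^{1-2/p}\log R)$ on every unit disc at distance $R$ from the origin. We remove the assumption that $W$ is real. If $W\in L^p$ and $\operatorname{Im}W\in L^q$ with $2\le q\le p$, the bound holds with the exponent $2-2/p-2/q$, and this exponent is optimal. For $p<\infty$, each individual bounded solution satisfies the bound with $o(1)$ in place of $C$. We also treat the endpoint $p=2$ and the local order of vanishing. The proofs rest on an almost-subharmonicity property of $\log|\nabla u|$.

## 1. Introduction

We study the equation
$$\Delta u+W\cdot\nabla u=0,\qquad W=(W_1,W_2)\in L^2_{\rm loc}(\Omega;\mathbb C^2),\quad \Omega\subset\mathbb R^2=\mathbb C. \tag{1.1}$$
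A *solution* is a function $u\in H^2_{\rm loc}(\Omega;\mathbb C)$ satisfying (1.1) almost everywhere. We write $B_r(z)$ for a disc, $B_r=B_r(0)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For a solution in the whole plane, put
$$M(R)=\inf_{|z_0|=R}\ \sup_{B_1(z_0)}|u|.$$

### Previous results

The best bounds known to us for bounded normalized solutions are the following.

* **Real drift.** Kenig and Wang [KW, Theorem 1.1] proved $M(R)\ge\exp(-CR^{1-2/p}\log R)$ for $W\in L^p$, $2<p<\infty$, and $M(R)\ge R^{-C}$ for $W\in L^2$. The case $p=\infty$ is due to Kenig, Silvestre and Wang [KSW]. Davey and Wang [DW] treated more general real operators.
* **Complex drift.** Davey and Zhu [DZ] proved $M(R)\ge\exp(-CR^2\log R)$ for $W\in L^p$, $2<p\le\infty$. For $p=\infty$ the power $2$ is optimal [D]. Pointwise decay of $W$ lowers the power, but the bounds of [D, LW] do not go below the power $1$.
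* **Nearly real drift.** Davey, Kenig and Wang [DKW, Theorem 1] proved $M(R)\ge\exp(-R^{1+\varepsilon})$ when $\operatorname{Re}W\in L^p$ and, for some $s>2$ and $c,\delta>0$,
$$\|\operatorname{Im}W\|_{L^s(B_1(z))}\le\exp(-c|z|^{1-2/p+\delta}).$$
Their stated aim was to quantify the effect of $\operatorname{Im}W$ on the rate of decay.

The recent work on the planar Landis conjecture in [LMNN, LS, KX] concerns real bounded coefficients and does not cover these questions.

### New results

**Theorem 1.** *Let $2\le q\le p\le\infty$ and $p>2$, and put*
$$\lambda=\Big(1-\frac2p\Big)+\Big(1-\frac2q\Big).$$
*Let $u$ solve (1.1) in $\mathbb R^2$, where $\|W\|_{L^p}+\|\operatorname{Im}W\|_{L^q}\le K$.*

**(a)** *If $|u(z)|\le\exp(C_0\langle z\rangle^\lambda)$ and $\|\nabla u\|_{L^\infty(B_1)}\ge1$, then for all $R\ge2$,*
$$M(R)\ge\exp(-CR^\lambda\log R),\qquad \frac1{|B_R|}\int_{B_R}\big|\log|\nabla u|\big|\le CR^\lambda, \tag{1.2}$$
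*with $C=C(p,q,K,C_0)$.*

**(b)** *If $p<\infty$, $u$ is nonconstant and $\log^+|u(z)|=o(|z|^\lambda)$, then both estimates in (1.2) hold with $C$ replaced by $o(1)$ as $R\to\infty$. In particular, for $p<\infty$, a solution that is $O(e^{-c|z|^\lambda})$ for some $c>0$ vanishes identically.*

Taking $q=p$ lowers the Davey–Zhu exponent from $2$ to $2-4/p$. Taking $q=2$ shows that the full Kenig–Wang bound holds as soon as $\operatorname{Im}W\in L^2$. Compared with [DKW], square integrability replaces exponential decay, and the exponent drops from $1+\varepsilon$ to $1-2/p$ (see also Remark 6). Part (b) strengthens the conclusion of [KW, Theorem 1.1(i)] under its original hypotheses.

**Theorem 2.** *There is an absolute constant $C_*$ with the following property. Let $W\in L^2(\mathbb R^2;\mathbb C^2)$ and $\kappa=C_*\|W\|_{L^2}\|\operatorname{Im}W\|_{L^2}$. Every nonconstant solution of at most polynomial growth satisfies*
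$$M(R)\ge R^{-\kappa-o(1)},\qquad \sup_{B_R}|u|\ge R^{1-\kappa-o(1)}\qquad(R\to\infty).$$

For real $W$ this gives $R^{-o(1)}$ in place of $R^{-C}$. It also shows that bounded solutions are constant when $\kappa<1$. Thus no function satisfies the hypotheses of [KW, Theorem 1.1(ii)], and it is essential to allow growth or complex drifts. For real $W$, this Liouville property can also be deduced from the Liouville theorem of Brown and Uhlmann [BU].

**Theorem 3.** *Let $2<p\le\infty$ and let $u$ solve (1.1) in $B_3$. Put $K=\|W\|_{L^p(B_3)}$ and $J=\|\operatorname{Im}W\|_{L^p(B_3)}$. If $|u|\le C_0$ with $C_0\ge1$, and $\|\nabla u\|_{L^\infty(B_1)}\ge1$, then*
$$\|u\|_{L^\infty(B_r)}\ge r^{\,C_p(1+\log C_0+K+KJ)},\qquad 0<r\le\tfrac12 .$$

In place of $K+KJ$, the earlier bounds have $K^{2p/(p-2)}$ or $K+J^{2p/(p-2)}e^{CK}$; see [DZ, DKW].

**Theorem 4 (sharpness).**

**(a)** *Let $2<p\le\infty$ and $q\in\{2,p\}$. There are $K,C_0,c>0$ such that, for every large $R$, there is a solution in $\mathbb R^2$ with*
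$$\|W\|_{L^p}+\|\operatorname{Im}W\|_{L^q}\le K,\quad |u|\le C_0,\quad|\nabla u(0)|=1,\quad M(R)\le\exp(-cR^\lambda\log R).$$
*For $q=2$, both $u$ and $W$ are real.*

**(b)** *Let $2<q\le p\le\infty$ and $0<\varepsilon<\lambda$. There is a nonzero solution with $W\in L^p$, $\operatorname{Im}W\in L^q$ and $|u(z)|\le C\exp(-|z|^{\lambda-\varepsilon})$.*

**(c)** *For every large $K$ there is a bounded nonzero solution with $\|W\|_{L^2}\le K$ and $u=O(|z|^{-cK^2})$ at infinity, where $c>0$ is absolute.*

So the power $\lambda$ is always optimal. For $q=2$ and $q=p$, the uniform bound on $M(R)$ is optimal including its logarithm. In particular, the $o(1)$ in Theorem 1(b) cannot be uniform in $(u,W)$. For $2<q<p$ we do not determine the optimal logarithmic factor.

**Method.** For real $u$ and $W$, the proof in [KW] uses a scalar $\bar\partial$-equation for $\partial u$. In the complex case one gets a system for $(\partial u,\partial\bar u)$. We consider a regularized maximum of $\log|\partial u|$ and $\log|\partial\bar u|$. The quadratic error in its Laplacian is supported where the two moduli are nearly equal, and there the contribution of $\operatorname{Re}W$ nearly cancels.

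## 2. Almost subharmonicity of $\log|\nabla u|$

Write $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$.

We use two standard facts [H, Theorems 4.1.8 and 4.1.9]. A real distribution with nonnegative Laplacian is represented by a subharmonic function. A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

For a disc $D$, a real vector field $F$ and a real function $\rho$, put
$$w_D[F,\rho]=\tfrac1{2\pi}\log|\cdot|*\big(1_D\rho-\operatorname{div}(1_DF)\big).$$
Then $\Delta w_D=\rho-\operatorname{div}F$ in $D$. By Young's and Hölder's inequalities, with all norms taken over $D$,
$$\|w_D\|_1\le C_D(\|F\|_1+\|\rho\|_1),\qquad \|w_D\|_\infty\le C_{D,p}(\|F\|_p+\|\rho\|_{p/2})\quad(p>2). \tag{2.1}$$

**Proposition 5.** *Let $u$ be a nonconstant solution in a connected open set $\Omega$, and let $\eta:\Omega\to(0,1]$ be smooth. There are a real function $\phi\in L^1_{\rm loc}(\Omega)$ and a real vector field $F$ such that*
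$$\big|\phi-\log|\nabla u|\big|\le C,\qquad|F|\le C|W|,\qquad \Delta\phi\ge\operatorname{div}F-\rho\ \text{ in }\mathcal D'(\Omega),$$
*where*
$$\rho=C\big(\eta|W|^2+\eta^{-1}|\operatorname{Im}W|^2+|\Delta\eta|\big)$$
*and $C$ is absolute.*

**Proof.** Fix a smooth convex function $\psi$ on $\mathbb R$ with $\psi(\sigma)=\max(\sigma,0)$ for $|\sigma|\ge1$. Then $0\le\psi'\le1$ and $0\le\psi-\sigma\psi'\le1$. For $(f,g)\in\mathbb C^2\setminus\{0\}$ define
$$\sigma=\frac1\eta\log\frac{|f|}{|g|}\in[-\infty,\infty],\qquad
\phi=\begin{cases}\log|g|+\eta\psi(\sigma),&|\sigma|<1,\\ \log\max(|f|,|g|),&|\sigma|\ge1.\end{cases}$$
The function $\phi$ is smooth in $(z,f,g)$, and $0\le\phi-\log\max(|f|,|g|)\le1$. Put $\phi=-\infty$ when $f=g=0$.

*Step 1: a pointwise inequality.* Let $f,g$ be arbitrary smooth functions. Set
$$\alpha=\frac{\bar\partial f}f,\quad \beta=\frac{\bar\partial g}g,\quad \chi=\psi'(\sigma),\quad \gamma=\chi\alpha+(1-\chi)\beta,\quad E=\frac{\psi''(\sigma)}\eta|\alpha-\beta|^2 .$$
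Terms with a zero coefficient are omitted, so $\gamma$ and $E$ are smooth wherever $(f,g)\ne0$. At common zeros put $\gamma=E=0$. We claim that
$$\Delta\phi\ge4\operatorname{Re}\partial\gamma-E-|\Delta\eta|\qquad\text{where }(f,g)\neq0. \tag{2.2}$$

We have $\Delta\log|f|=4\operatorname{Re}\partial\alpha$ where $f\neq0$, and $\Delta\log|g|=4\operatorname{Re}\partial\beta$ where $g\ne0$. This proves (2.2) where $|\sigma|>1$.

Where $fg\neq0$, put $s=\eta\sigma=\log|f|-\log|g|$. Then $\nabla(\eta\psi(\sigma))=\psi'\nabla s+(\psi-\sigma\psi')\nabla\eta$, and so
$$\Delta(\eta\psi(\sigma))=\psi'\Delta s+\eta\psi''|\nabla\sigma|^2+(\psi-\sigma\psi')\Delta\eta .$$
Since $\chi\,\partial\alpha+(1-\chi)\partial\beta=\partial\gamma-\psi''(\sigma)(\alpha-\beta)\partial\sigma$, we get
$$\Delta\phi=4\operatorname{Re}\partial\gamma+4\psi''(\sigma)\Big(\eta|\partial\sigma|^2-\operatorname{Re}\big[(\alpha-\beta)\partial\sigma\big]\Big)+(\psi-\sigma\psi')\Delta\eta .$$
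Completing the square gives (2.2).

*Step 2: truncation.* For $T\in\mathbb N$ put
$$\phi_T=\psi(\phi+T)-T,\qquad \psi_T'=\psi'(\phi+T),\qquad\psi_T''=\psi''(\phi+T).$$
If $\max(|f|,|g|)\le e^{-T-2}$, then $\phi_T=-T$ and $\psi_T'=\psi_T''=0$. Away from the common zeros, $\Delta\phi_T=\psi_T'\Delta\phi+4\psi_T''|\partial\phi|^2$. Using (2.2) and completing another square, we obtain on all of $\Omega$
$$\Delta\phi_T\ge4\operatorname{Re}\partial(\psi_T'\gamma)-\psi_T''|\gamma|^2-\psi_T'E-|\Delta\eta| . \tag{2.3}$$

The function $\phi_T$ is Lipschitz in $(f,g)$. The expression $\psi_T'\gamma$ is a linear form in $(\bar\partial f,\bar\partial g)$, and $\psi_T''|\gamma|^2+\psi_T'E$ is a Hermitian form in the same variables. Their coefficients are continuous functions of $(z,f,g)\in\Omega\times\mathbb C^2$, bounded when $z$ stays in a compact set. By mollification and dominated convergence, (2.3) therefore holds in $\mathcal D'(\Omega)$ for all $f,g\in H^1_{\rm loc}$.

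*Step 3: the equation.* Take $f=\partial u$ and $g=\partial\bar u$. Then $|\nabla u|^2=2(|f|^2+|g|^2)$, so $\phi=\log|\nabla u|+O(1)$. With $h=\frac14\Delta u$, equation (1.1) gives
$$\bar\partial f=h,\qquad\bar\partial g=\bar h,\qquad h=Pf+Q\bar g,$$
where $P=-\frac14(W_1+iW_2)$ and $Q=-\frac14(W_1-iW_2)$. Note that $|P-\bar Q|=\frac12|\operatorname{Im}W|$.

If $\chi\ne0$ then $|g|\le e|f|$, and if $\chi\ne1$ then $|f|\le e|g|$. Hence $|\gamma|\le C|W|$. The key cancellation is the identity
$$\alpha-\beta=\frac{hg-\bar hf}{fg}=(P-\bar Q)+(Q-\bar P)\frac{|g|^2}{fg}+\bar P\,\frac{|g|^2-|f|^2}{fg}.$$
Where $\psi''(\sigma)\neq0$ we have $e^{-\eta}\le|f/g|\le e^\eta$, and so $|\alpha-\beta|\le C(|\operatorname{Im}W|+\eta|W|)$. Thus $E+|\Delta\eta|\le\rho$.

Put $F=2(\operatorname{Re}\gamma,\operatorname{Im}\gamma)$. Then (2.3) gives
$$\Delta\phi_T\ge\operatorname{div}F_T-\rho_T,\qquad F_T=\psi_T'F,\quad\rho_T=\rho+\psi_T''|\gamma|^2. \tag{2.4}$$

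*Step 4: the limit $T\to\infty$.* We have $\phi_T\downarrow\phi$. By dominated convergence, $F_T\to F$ in $L^2_{\rm loc}$ and $\rho_T\to\rho$ in $L^1_{\rm loc}$.

Let $D\Subset\Omega$ be a disc. By (2.1), the functions $w_T=w_D[F_T,\rho_T]$ converge in $L^1(D)$. The functions $\phi_T+w_T$ are subharmonic in $D$. Their positive parts are bounded in $L^1(D)$, so they are locally uniformly bounded above. By the compactness theorem, either $\phi=-\infty$ a.e. in $D$ or $\phi\in L^1_{\rm loc}(D)$.

Since $\Omega$ is connected, the same alternative holds for all such discs. The first would make $u$ constant. Hence $\phi\in L^1_{\rm loc}(\Omega)$ and $\phi_T\to\phi$ in $L^1_{\rm loc}$, and we can pass to the limit in (2.4). ∎

## 3. Disc averages

Let $\phi,F,\rho$ be as in Proposition 5, and let $A(z,r)$ be the average of $\phi$ over $B_r(z)$.

Multiply (1.1) by $\bar u$ times the square of a cutoff function and integrate by parts. This gives the Caccioppoli inequality
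$$r^{-1}\|\nabla u\|_{L^2(B_r(z))}\le CY(z,r),\qquad Y(z,r):=r^{-1}\big(1+\|W\|_{L^2(B_{2r}(z))}\big)\|u\|_{L^\infty(B_{2r}(z))}. \tag{3.1}$$
By concavity of the logarithm,
$$A(z,r)\le C+\log Y(z,r),\qquad \frac1{|B_r|}\int_{B_r(z)}\phi^+\le C+\log(1+Y(z,r)). \tag{3.2}$$

The distribution $\nu=\Delta\phi-\operatorname{div}F+\rho$ is a nonnegative Radon measure. Put
$$\omega_{z,r}(\zeta)=\frac1{2\pi}\Big(1-\frac{|\zeta-z|^2}{r^2}\Big)_+,$$
$$n(z,r)=\int\omega_{z,r}\,d\nu,\qquad d(z,r)=\int\big(F\cdot\nabla\omega_{z,r}+\rho\,\omega_{z,r}\big).$$
For smooth $\phi$, Green's formula gives $r\,\partial_rA=\int\omega_{z,r}\Delta\phi$. By mollification we obtain the Jensen-type formula
$$A(z,r_2)-A(z,r_1)=\int_{r_1}^{r_2}\big(n(z,r)-d(z,r)\big)\frac{dr}r. \tag{3.3}$$
The function $n(z,r)$ is nonnegative and nondecreasing in $r$. Since $\|\nabla\omega_{z,r}\|_{L^2}=(2\pi)^{-1/2}$,
$$|d(z,r)|\le\|F\|_{L^2(B_r(z))}+\|\rho\|_{L^1(B_r(z))}. \tag{3.4}$$

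## 4. The lower bounds

### Proof of Theorem 1

**(a)** Put $a=1-2/p$ and $b=1-2/q$. Then $0\le b\le a$, $a>0$ and $\lambda=a+b$. Hölder's inequality gives
$$\|W\|_{L^2(B_r)}\le Cr^a,\qquad\|\operatorname{Im}W\|_{L^2(B_r)}\le Cr^b\qquad(r\ge1). \tag{4.1}$$
Apply Proposition 5 with $\eta=\langle z\rangle^{b-a}$. Then $\Delta\eta\in L^1(\mathbb R^2)$, and for $r\ge1$,
$$\int_{B_{2r}\setminus B_r}\big(\eta|W|^2+\eta^{-1}|\operatorname{Im}W|^2\big)\le C\big(r^{b-a}r^{2a}+r^{a-b}r^{2b}\big)\le Cr^\lambda .$$
Summing over dyadic annuli and using (3.2), we find
$$H(R):=\|F\|_{L^2(B_R)}+\|\rho\|_{L^1(B_R)}+\frac1{|B_R|}\int_{B_R}\phi^+\le CR^\lambda\qquad(R\ge1). \tag{4.2}$$

We first bound $A(0,1)$ from below. By (2.1), the function $w=w_{B_3}[F,\rho]$ satisfies $|w|\le C$ in $B_3$. Let $v$ be the subharmonic representative of $\phi+w$. The normalization gives a point $z_1\in B_1$ with $v(z_1)\ge-C$. By the sub-mean value inequality, $\int_{B_2(z_1)}\phi\ge-C$. Since $B_1\subset B_2(z_1)\subset B_3$,
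$$\int_{B_1}\phi^-\le C+\int_{B_3}\phi^+\le C .$$
Thus $A(0,1)\ge-C$.

By (3.3), (3.4) and $n\ge0$,
$$A(0,R)\ge A(0,1)-\int_1^RH(r)\frac{dr}r\ge-CR^\lambda .$$
Since $|\phi|=2\phi^+-\phi$, it follows that
$$\frac1{|B_R|}\int_{B_R}|\phi|\le CR^\lambda . \tag{4.3}$$
This proves the second estimate in (1.2).

Now let $|z_0|=R\ge2$. Applying (4.3) on $B_{3R}$ gives $|A(z_0,R)|+|A(z_0,2R)|\le CR^\lambda$. By (3.3) and the monotonicity of $n$,
$$n(z_0,R)\le\frac{A(z_0,2R)-A(z_0,R)}{\log2}+H(3R)\le CR^\lambda .$$
A second use of (3.3) gives
$$A(z_0,\tfrac12)\ge A(z_0,R)-\big(n(z_0,R)+H(3R)\big)\log(2R)\ge-CR^\lambda\log R .$$
Finally, (3.2) and (4.1) give $\log\|u\|_{L^\infty(B_1(z_0))}\ge A(z_0,\frac12)-C\log R$. This proves (a).

**(b)** Here $p,q<\infty$, so the $L^p$ norm of $W$ and the $L^q$ norm of $\operatorname{Im}W$ over $B_{2r}\setminus B_r$ tend to zero. Their $L^2$ norms over this annulus are therefore $o(r^a)$ and $o(r^b)$. Since $a,\lambda>0$, the dyadic summation and the growth assumption give $H(R)=o(R^\lambda)$.

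Also $A(0,1)$ is finite by Proposition 5. Hence each subsequent occurrence of $CR^\lambda$ in the proof of (a) becomes $o(R^\lambda)$, uniformly in $z_0$.

If $u=O(e^{-c|z|^\lambda})$, then (3.1) on unit discs gives $\|\nabla u\|_{L^2(B_R\setminus B_{R/2})}\le e^{-c'R^\lambda}$ for some $c'>0$ and all large $R$. The average of $\log|\nabla u|$ over this annulus is then at most $-c'R^\lambda$. We have just shown that this is impossible for nonconstant $u$. So $u$ is constant, and hence zero. ∎

**Remark 6.** The proof of (a) uses only (4.1), with $0\le b\le a$ and $a>0$, and a bound for $W$ in $L^s(B_3)$ for some $s>2$. The hypotheses of [DKW, Theorem 1] with $p>2$ imply these conditions with $a=1-2/p$ and $b=0$. The pointwise condition $|W|\le C\langle z\rangle^{-\tau}$, $0\le\tau<1$, implies them with $a=b=1-\tau$, which gives the exponent $2-2\tau$.

### Proof of Theorem 2

Put $K=\|W\|_{L^2}$ and $J=\|\operatorname{Im}W\|_{L^2}$. Apply Proposition 5 with a constant $\eta$, and set
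$$m=\frac1{2\pi}\int\rho=C(\eta K^2+\eta^{-1}J^2).$$
It suffices to prove both bounds with $m$ in place of $\kappa$. Indeed, we may then take $\eta=J/K$ if $J>0$, and let $\eta\to0$ if $J=0$. In the rest of this proof, constants may depend on $u$, $W$ and $\eta$.

As $r\to\infty$, the fields $\nabla\omega_{0,r}$ are bounded in $L^2$ and tend to zero uniformly. Hence they tend to zero weakly in $L^2$, and $d(0,r)\to m$. By (3.3),
$$A(0,R)\ge-(m+o(1))\log R . \tag{4.4}$$
Together with (3.2), this gives $\sup_{B_{2R}}|u|\ge R^{1-m-o(1)}$.

Polynomial growth and (3.2) give $A(0,R)\le C\log R$ for large $R$. Since $n(0,r)$ increases to $\nu(\mathbb R^2)/2\pi$, formula (3.3) forces $\nu(\mathbb R^2)<\infty$.

Let $|z_0|=R$ be large. Put $S=R\log R$ and $Z=B_{S+R}\setminus B_S(z_0)$, so that $1\le|Z|\le CS^2/\log R$. By (3.1) and concavity of the logarithm, $\int_Z\phi\le C|Z|\log R\le CS^2$. Hence, by (4.4),
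$$A(z_0,S)\ge(1+R/S)^2A(0,S+R)-C\ge-(m+o(1))\log R .$$

Since $\nu$ is finite, $F\in L^2$ and $\rho\in L^1$, the quantity $n(z_0,r)-d(z_0,r)$ is uniformly bounded. For $r\le R/2$ it tends to zero uniformly as $R\to\infty$, because $B_r(z_0)$ then lies outside $B_{R/2}$. Thus (3.3) gives
$$A(z_0,\tfrac12)\ge A(z_0,S)-o(\log R)-C\log\log R .$$
Now (3.2) yields $M(R)\ge R^{-m-o(1)}$. ∎

### Proof of Theorem 3

Put $L=1+\log C_0+K+KJ$ and take $\eta=(1+J)/(1+K)$. Then $\|F\|_{L^p}+\|\rho\|_{L^{p/2}}\le CL$. By (2.1), $\phi$ differs in $B_2$ by at most $CL$ from a subharmonic function $v$.

The normalization gives $\sup_{B_1}v\ge-CL$. The sub-mean value inequality on discs of radii $1/2$ and $r/3$, together with (3.2), gives
$$\sup_{B_{3/2}}v\le CL,\qquad \sup_{B_{r/3}}v\le CL+\log\big(r^{-1}\|u\|_{L^\infty(B_r)}\big).$$
By Hadamard's three-circle theorem, $\sup_{B_t}v$ is convex in $\log t$. Using the radii $r/3$, $1$ and $3/2$, we get $\sup_{B_{r/3}}v\ge-CL\log(3/r)$. The theorem follows. ∎

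## 5. Examples: proof of Theorem 4

Notation is local to each of the two subsections. We use two elementary observations.

* If $|\Delta u|\le m|\nabla u|$ a.e., then $u$ solves (1.1) with $W=-\Delta u\,\overline{\nabla u}/|\nabla u|^2$, taken to be $0$ where $\nabla u=0$. This drift satisfies $|W|\le m$ and is real if $u$ is real.
* If $u$ solves (1.1) and $\mu$ is conformal, then $u\circ\mu$ solves (1.1) with drift $(D\mu)^T(W\circ\mu)$. Both $|W|$ and $|\operatorname{Im}W|$ are thus multiplied by $|\mu'|$. In particular, we may work on the cylinder $(t,\theta)\in\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, where $z=e^{t+i\theta}$.

### 5.1 Complex examples

As in the constructions of Meshkov [M] and Davey [D], we pass through harmonic functions of increasing frequency. The transition below is designed to keep $\operatorname{Im}W$ smaller than $W$.

**One transition.** Let $1\le j\le k\le n$ be integers, and put
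$$\delta=j/k,\qquad T=\frac2k\operatorname{arsinh}\frac2\delta .$$
Then $2/k\le T\le4$. Fix a smooth odd nondecreasing function $\Sigma$ with $\Sigma(x)=x$ on $[0,\frac12]$ and $\Sigma=1$ on $[1,\infty)$. On $[0,T]$ define
$$\sigma(t)=\Sigma\big(\delta\sinh(k(t-T/2))\big),\qquad c_\pm=\frac{1\pm\sigma}2,\qquad\tau=j+k|\sigma| .$$
Then $\sigma=-1$ near $0$ and $\sigma=1$ near $T$. Moreover, $|\sigma'|\le C\tau$ and $|\sigma''|\le Ck\tau$. Let $\Phi'=n+jc_+$ and
$$U=e^{-\Phi(t)}\big(c_-e^{in\theta}+c_+e^{-i(n+j)\theta}\big).$$
Near $t=0$ this is a multiple of $e^{-nt+in\theta}$, and near $t=T$ it is a multiple of $e^{-(n+j)(t+i\theta)}$. Differentiating in the variable $t+i\theta$ gives
$$e^\Phi|\bar\partial U|=nc_-+O(\tau),\qquad e^\Phi|\partial U|=nc_++O(\tau),\qquad e^\Phi|\Delta U|\le Cn\tau ,$$
with absolute constants.

Suppose that $n\ge C_1k$, where $C_1$ is a large absolute constant. Then $e^\Phi|\nabla U|\ge cn$. We choose the drift separately on two regions.

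* Where $|\sigma|\le\delta$, we have $\tau\le2j$. The first observation gives a complex drift with $|W|\le Cj$.
* Where $|\sigma|>\delta$, we have $\tau\le2k|\sigma|$. The real-linear map $\xi\mapsto\xi\cdot\nabla U$ from $\mathbb R^2$ to $\mathbb C$ has smallest singular value
$$\big||\partial U|-|\bar\partial U|\big|\ge\tfrac12e^{-\Phi}n|\sigma|.$$
So $W\cdot\nabla U=-\Delta U$ has a *real* solution $W$ with $|W|\le Ck$.

Thus $U$ solves (1.1) on this piece of the cylinder with
$$|W|\le Ck,\qquad|\operatorname{Im}W|\le Cj . \tag{5.1}$$

**Concatenation.** Fix $0<b\le a\le1$. Starting from $t_0=0$, define
$$k_l=\lceil e^{at_l}\rceil,\qquad j_l=\lceil e^{bt_l}\rceil,\qquad t_{l+1}=t_l+T_l,\qquad n_{l+1}=n_l+j_l,$$
where $T_l$ is the transition length for $(j_l,k_l)$. Then $t_l\to\infty$ and $T_l\asymp k_l^{-1}(1+(a-b)t_l)$. Hence
$$n_l-n_0\asymp\int_0^{t_l}\frac{e^{(a+b)t}}{1+(a-b)t}\,dt . \tag{5.2}$$
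Since $b>0$, we can fix $n_0$ so that $n_l\ge C_1k_l$ for all $l$.

On $[t_l,t_{l+1}]$ use the transition with parameters $(j_l,k_l,n_l)$, conjugated when $l$ is odd. Take $\Phi$ continuous with $\Phi(0)=0$. This defines a smooth function $U$ on $|z|\ge1$.

In the unit disc put $U=h(|z|)e^{in_0\theta}$. Here $h$ is smooth and positive on $(0,1]$, with $h(r)=r^{n_0}$ near $0$ and $h(r)=r^{-n_0}$ near $1$. This function is harmonic near the origin and has nonzero gradient elsewhere in the disc, so its drift is bounded. By (5.1) and (5.2), $U$ is a smooth solution in $\mathbb R^2$ with
$$|W|\le C\langle z\rangle^{a-1},\qquad|\operatorname{Im}W|\le C\langle z\rangle^{b-1},$$
and $|U|\le e^{-\Phi}\le\exp(-c|z|^{a+b}/\log|z|)$ for large $|z|$.

**Proof of (b).** We may assume that $\varepsilon$ is small. Take $a=1-2/p-\varepsilon/3$ and $b=1-2/q-\varepsilon/3$. ∎

**Proof of (c).** Take $a=b=1$. Stop the construction at $S=e^{t_l}$ with $l$ odd, and continue $U$ as a multiple of $z^{-N}$ for $|z|\ge S$, where $N=n_l\asymp S^2$. Call the result $U_S$. Its drift satisfies $|W|\le C1_{B_S}$, so $\|W\|_{L^2}\le CS$. Consecutive admissible values of $S$ have bounded ratio, so (c) follows. ∎

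**Proof of (a) for $q=p$.** Put $\ell=R^{2/p}$ and take the largest admissible $S$ with $\ell S\le R/4$. Then $N\asymp R^{2-4/p}$. Define
$$V(z)=\begin{cases}U_S(z),&|z|\le1,\\ \bar z^{-n_0},&1\le|z|\le\ell,\\ \ell^{-n_0}U_S(z/\ell),&|z|\ge\ell.\end{cases}$$
This function is smooth, and $|V|\le C$. Its drift is bounded by $C(1_{B_1}+\ell^{-1}1_{B_{R/4}})$, which has $L^p$ norm at most $C$. For $|z|\ge R/4$, the function $V$ is a multiple of $z^{-N}$ and $|V|\le(R/(4|z|))^N$.

Let $u=V\circ\mu$, where $\mu(z)=(z+\frac12)/(1-z/R)$. Then $u$ extends holomorphically across $z=R$. We have $|\mu'|\asymp1$ wherever $|\mu|\le R/4$, so the drift of $u$ is bounded in $L^p$. Since $\mu(0)=\frac12$, we also have $|\nabla u(0)|\asymp1$. On $B_1(R)$ we have $|\mu|\ge R^2/2$, and hence $|u|\le R^{-N}$. Dividing $u$ by $|\nabla u(0)|$ completes the proof. ∎

### 5.2 Real examples: proof of (a) for $q=2$

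Now $\lambda=1-2/p$. Put $N=\lceil R^\lambda\rceil$, $\epsilon=\lambda/4$, $z_0=-R$, and
$$m_\gamma(z)=\langle z\rangle^{\gamma-1}+\frac NR\langle z/R\rangle^{\gamma-1}.$$
Then $m_\epsilon\le m_{3\epsilon}$ and $\|m_{3\epsilon}\|_{L^p}\le C$. All constants below are independent of $R$.

We construct a real function $u=u_1+u_2\in C^{1,1}_{\rm loc}$ with $|\Delta u|\le Cm_{3\epsilon}|\nabla u|$. The term $u_1$ vanishes to order $N$ at $z_0$. The term $u_2$ makes $|\nabla u(0)|$ at least a fixed multiple of $\sup|u|$.

**The function $u_1$.** Write $z-z_0=\frac R{100}e^{t+i\theta}$ with $|\theta|\le\pi$. Note that $e^t\asymp\langle z/R\rangle$ for $t\ge0$. Fix a smooth function $s(t)\in[0,\frac{3\pi}4]$ with $s=0$ for $t\le1$ and $s=\frac{3\pi}4$ for $t\ge2$. Put
$$Q(t,\theta)=\cos\Big(N\pi\,\frac{(|\theta|-s(t))_+}{\pi-s(t)}\Big).$$
The function $x\mapsto\cos(x_+)$ is $C^{1,1}$, and $Q_\theta=0$ at $\theta=0,\pm\pi$. So $Q$ is $C^{1,1}$ on the cylinder. It has the following properties:

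* $|\nabla Q|\le C_2N$ and $|\nabla^2Q|\le CN^2$;
* $|Q_\theta|\ge N/2$ wherever $|Q|\le\frac12$;
* for $t\notin[1,2]$, we have $Q_t=0$ and $|Q_{\theta\theta}|\le16N^2|Q|$ a.e.

Fix a smooth function $g>0$ with $g=1$ for $t\le0$, $g=4C_2$ on $[1,2]$, and $g=e^{-\epsilon t}$ for $t\ge3$. Let
$$G(t)=N\int_0^tg,\qquad u_1=e^{G}Q .$$
Then $|u_1|\le e^{C_3N}$, where $C_3=\int_0^\infty g$. There are three regions to check, with derivatives taken on the cylinder.

* For $t\le0$, the function $u_1=\operatorname{Re}\big[(100(z-z_0)/R)^N\big]$ is harmonic.
* For $1\le t\le2$, we have $|\Delta u_1|\le CN^2e^G$ and $|\nabla u_1|\ge cNe^G$. For the second bound, use $\partial_\theta u_1$ where $|Q|\le\frac12$ and $\partial_tu_1$ elsewhere.
* For the remaining $t\ge0$, we have $|\Delta u_1|\le CN^2e^G|Q|$ and $|\partial_tu_1|=Nge^G|Q|$.

Hence $|\Delta u_1|\le CNe^{\epsilon t}|\nabla u_1|$ on the cylinder for $t\ge0$. In the plane this gives
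$$|\Delta u_1|\le Cm_\epsilon|\nabla u_1| . \tag{5.3}$$
In the sector $\mathcal S=\{t>3,\ |\theta|<\frac{3\pi}4\}$ we have $u_1=e^{G(t)}$. There $\nabla u_1$ is a positive multiple of $z-z_0$, and
$$|\nabla u_1|\ge cR^{-1}\langle z/R\rangle^{-1-\epsilon}. \tag{5.4}$$

**The function $u_2$.** For $z=x+iy$ let $X(z)=x\langle z\rangle^{\epsilon-1}$. Then
$$X_x\ge\epsilon\langle z\rangle^{\epsilon-1},\qquad|\nabla X|\le2\langle z\rangle^{\epsilon-1},\qquad|\Delta X|\le C\langle z\rangle^{\epsilon-2}.$$
Put $L=(C_3+1)N$. For a small constant $\delta>0$ define
$$\xi(z)=X(z)+\delta^{-1}L\,X(z/R),\qquad Z=\{|\xi|\le L\}.$$
For every $\delta$ we have $\xi_x\ge\frac\epsilon2|\nabla\xi|$. So $\nabla\xi$ makes an angle of at most $\arccos(\epsilon/2)<\pi/2$ with the positive $x$-axis.

Both terms of $\xi$ have the sign of $x$. On $Z$ we therefore have $|X(z/R)|\le\delta$, which gives $|x|\le2\delta(R+|y|)$. It follows that $|z-z_0|\ge R/2$ and $|\theta|\le\frac\pi2+C\delta$ on $Z$. Fix $\delta$ so small that $Z\subset\mathcal S$ and the angle between $\nabla u_1$ and $\nabla\xi$ is bounded away from $\pi$ on $Z$. With $\delta$ fixed, $|\nabla\xi|\asymp m_\epsilon$ and $|\Delta\xi|\le Cm_\epsilon^2$.

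Let $u_2=\Theta(\xi)$, where
$$\Theta(-\infty)=0,\qquad\Theta'(v)=R^{-2}\big(e^{L-|v|}-1\big)_+ .$$
Then $0\le\Theta\le2R^{-2}e^L$ and $|\Theta''|\le\Theta'+R^{-2}$. Outside $Z$, the function $u_2$ is locally constant. On $Z$,
$$|\Delta u_2|\le Cm_\epsilon|\nabla u_2|+CR^{-2}m_\epsilon^2\le Cm_{3\epsilon}\big(|\nabla u_1|+|\nabla u_2|\big). \tag{5.5}$$
The last step uses (5.4) and $m_\epsilon\le C\langle z/R\rangle^{\epsilon-1}$.

**Conclusion.** Let $u=u_1+u_2$. The angle condition gives $|\nabla u_1|+|\nabla u_2|\le C|\nabla u|$. By (5.3) and (5.5),
$$|\Delta u|\le Cm_{3\epsilon}|\nabla u|\quad\text{a.e. in }\mathbb R^2 .$$
So $u$ solves (1.1) with a real drift whose $L^p$ norm is bounded independently of $R$.

For large $R$ we have $e^{C_3N}\le R^{-2}e^L$, and hence $|u|\le3R^{-2}e^L$. On the other hand,
$$|\nabla u(0)|\ge c\,\Theta'(0)\ge c'R^{-2}e^L\ge1.$$
On $B_1(z_0)$ we have $\xi<-L$, so $u_2=0$ and $|u|\le(100/R)^N$ there. Therefore $u/|\nabla u(0)|$ has all the required properties. ∎
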